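\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\res}{\!\upharpoonright\!}

\title{Rigidity of the $\alpha$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the partial order of $\alpha$-degrees has no nontrivial
automorphism when $\alpha$ is any countable admissible ordinal and,
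under $V=L$, when $\alpha$ is any regular cardinal.
Among these ordinals, the order determines $\alpha$.
\end{abstract}

\section{Introduction}\label{sect:intro}

We show that the partial order $\D_\alpha$ of the $\alpha$-degrees is rigid
for every countable admissible ordinal $\alpha$, and in $L$ for every
regular cardinal $\alpha$.
The case $\alpha=\omega$, the rigidity of the Turing degrees, was settled
by OpenAI~\cite{OpenAI} in September 2026.

The orders $\D_\alpha$ are the degree structures of $\alpha$-recursion
theory, cf.\,\cite{Sacks}.
C.~T.~Chong and T.~Slaman~\cite{CS} proved that their theories are undecidable.
For regular cardinals in $L$, D.~Natingga~\cite{Natingga} reduced the
rigidity of the $\alpha$-enumeration degrees to that of $\D_\alpha$.
We know of no earlier determination of the automorphism group of
$\D_\alpha$ for any $\alpha>\omega$.

The outline of our proof comes from \cite{OpenAI}, and has a precursor in
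B.~Kjos-Hanssen~\cite{KH1}. One proves $\mathbf a\le\pi(\mathbf a)$ with the
help of generic oracles, removes these oracles by Baire category, and
repeats the argument for $\pi^{-1}$.
Two other components of \cite{OpenAI} have to be replaced.
The first is the theorem of T.~Slaman and W.~H.~Woodin~\cite{SW} that an
automorphism of the Turing degrees is induced by one Borel function.
We have no analogue for $\alpha>\omega$, and its absence is also the
remaining obstacle for the truth-table degrees in \cite{KH2}.
The second is a decoding which iterates a fixed functional $\omega$ times,
and so does not pass limit stages.
We work instead with Borel functions that are correct only on a nonmeager
set, and decode by a transfer of $\Sigma_1$ relations followed by an
effective Mostowski collapse.

\begin{definition}\label{df:degrees}
{\rm
An \emph{admissible structure} is here a model $\M=(M,\in,Z)$ of Kripke-Platek
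set theory with $Z\subseteq\alpha$ and $M=L_\alpha[Z]$.
It is \emph{closed} if $M$ contains every sequence of its elements of
length less than the cardinal $|\alpha|$.

For $A\subseteq M$, let $N(A)$ be the set of those $c\in M$ which are
subfunctions of the characteristic function $\chi_A:M\to2$.
Put $A\le_\M B$ if, for some $\Sigma_1(\M)$ set $V$,
\[
N(A)=\{c:\exists d\in N(B)\,((c,d)\in V)\}.
\]
$\D(\M)$ denotes the resulting partial order of degrees.
}
\end{definition}

For $Z=\emptyset$ this is $\alpha$-reducibility, carried from $\alpha$ to
$L_\alpha$ by a $\Sigma_1$ bijection, so that $\D(\M)=\D_\alpha$.
Our main result is the following.

\begin{theorem}\label{th:main}
Let $\M=(M,\in,Z)$ and $\M'=(M',\in,Z')$ be closed admissible structures,
and let $\pi:\D(\M)\to\D(\M')$ be an order isomorphism.
Then $M=M'$, the two structures have the same $\Sigma_1$ sets,
and $\pi$ is the identity.
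\end{theorem}

No definability of $\pi$ is assumed.
For the $\alpha$-degrees we obtain:

\begin{theorem}\label{th:alpha}
\begin{enumerate}
\item\label{th:alpha.1}
Let $\alpha,\beta$ be countable admissible ordinals.
Then $\D_\alpha$ is rigid, and $\D_\alpha\cong\D_\beta$ only if $\alpha=\beta$.
\item\label{th:alpha.2}
$(V=L)$ The same holds for all admissible ordinals whose
$\Sigma_1$-projectum is a regular cardinal, in particular for all
infinite regular cardinals.
\item\label{th:alpha.3}
$(V=L)$ Let $\alpha$ be an uncountable regular cardinal.
Then every upper cone of $\D_\alpha$ is rigid, and distinct upper cones
are not isomorphic.
\end{enumerate}
\end{theorem}

Thus the metadegrees $(\alpha=\omega_1^{CK})$ are rigid.
So are, in $L$, the $\alpha$-enumeration degrees of a regular cardinal,
cf.\,Corollary \ref{cor:enum}.
Theorem \ref{th:main} also applies outside $L$ to every infinite
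$\kappa=\kappa^{<\kappa}$, on taking $Z$ with $L_\kappa[Z]=H_\kappa$.
It does not cover all admissible ordinals.
In particular we leave open the case of a singular cardinal such as
$\aleph_\omega^L$, where our use of Baire category breaks down.

The paper runs as follows.
Section \ref{sect:oracles} concerns a single structure.
We embed $\D(\M)$ in the degrees of a reducibility which asks fewer than
$|\alpha|$ questions at a time, and prove a coding lemma and a cupping lemma.
In section \ref{sect:iso} an isomorphism $\pi$ is fixed.
By coding, $\pi$ is covered by $|\alpha|$ Borel maps.
If one of them, $F$, is correct on a nonmeager set, then on a suitable
open set the pieces of information that can occur in a generic value
$F(X)$ form a $\Sigma_1$ set.
This lets us quantify effectively over generic $X$ on the other side of $\pi$,
and it follows that $\pi$ transfers $\Sigma_1$ relations in both directions.
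Each structure thereby acquires a $\Sigma_1$ copy of the other.
Using both directions of the transfer, we show that the Mostowski
collapse of the copy is $\Sigma_1$.
Then $F(X)$ computes $X$, and the theorem follows.

We work in ${\sf ZFC}$.
All $\Sigma_1$ and $\Delta_1$ definitions may use parameters.
For $\Sigma$-collection, $\Delta$-separation and the second recursion
theorem on admissible sets we refer to \cite{Barwise}.

\section{Oracles over a closed admissible structure}\label{sect:oracles}

Throughout this section $\M$ is a closed admissible structure and
$\kappa=|\alpha|=|M|$.
Closedness gives $\kappa^{<\kappa}=\kappa$, so $\kappa$ is regular.
A set is \emph{small} if its cardinality is less than $\kappa$.
Smallness is $\Delta_1$ on $M$, since it says that the order type of the set
in the canonical well-ordering is below $\kappa$.

Fix a $\Delta_1$ predicate $\theta$ such that the sets
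$V_e=\{x:\exists z\,\theta(e,x,z)\}$, $e\in M$, are all the $\Sigma_1$ sets.
$(x)_i$ denotes the $i$-th entry of $x$ if $x$ is a tuple with such an entry,
and $0$ otherwise.
The join $\oplus$ is formed through a $\Sigma_1$ bijection $2\times M\to M$.

\subsection{Reductions by small fragments}

An \emph{oracle} is a subset of $M$.
A \emph{fragment} of $B$ is a small subfunction $c$ of $\chi_B$,
written $c\sqsubseteq B$.

\begin{definition}
{\rm
$R$ is \emph{r.e.\ in} $B$ if $R=\{x:\exists c\sqsubseteq B\,((x,c)\in V)\}$
for a $\Sigma_1$ set $V$.
We write $A\le B$ if the graph of $\chi_A$ is r.e.\ in $B$.
A $\Sigma_1$ set $\Phi$ which witnesses this is called a \emph{functional},
and we write $\Phi(B)=A$.
The associated equivalence is denoted by $\equiv$.
}
\end{definition}

If $R$ is r.e.\ in $B$, then so is the set of small subsets of $R$,
because a small union of fragments of $B$ is again a fragment.
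We use this \emph{small conjunction} freely. It shows that $\le$ is transitive.
There are $\kappa$ functionals, so at most $\kappa$ oracles lie below a given one.

A function with a $\Delta_1$ domain is identified with its graph.
It is $\le B$ iff its graph is r.e.\ in $B$.
When it serves as an oracle, small subfunctions may be used in place of fragments.

Let $\N$ be the set of functions $\kappa\to M$.
Their proper initial segments are called \emph{strings}, and $|\sigma|$ is
the length of $\sigma$.
We read each value of $X\in\N$ as an \emph{instruction} $(u_0,u_1,y)$,
meaning `ask the oracle about $y$, and print $u_k$ if the answer is $k$'.
Formally, $X\cdot A\in\N$ is defined by
\[
(X\cdot A)(\xi)=(X(\xi))_k,\quad\mbox{where } k=\chi_A\bigl((X(\xi))_2\bigr).
\]
Clearly $X\cdot A\le X\oplus A$.

\subsection{Category}

A \emph{Cohen space} over $\M$ is a space $M^I$, where $I$ is a $\Delta_1$
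set of size $\kappa$.
We also allow finite products of such spaces, over possibly different
structures of size $\kappa$.
A \emph{condition} $p$ is a small partial function, and the \emph{box} $[p]$
is the set of its total extensions. The $\kappa$ boxes generate the topology.
A set is \emph{meager} if it is a union of $\kappa$ nowhere dense sets.
\emph{Borel} sets are generated from boxes by complements and unions of
$\kappa$ sets. On $\mathcal P(M)$ they are generated from the sets $\{A:y\in A\}$.
Borel maps are defined accordingly.
The relations $\Phi(B)=A$ and $A\le B$ are Borel.

`For \emph{generic} $q$' means for all $q$ outside a meager set.
Thus $\kappa$ requirements of genericity can be imposed at once.
A condition $p$ \emph{forces} a statement if the statement holds for generic
$q\in[p]$.
A set is \emph{thick} in a box if it is nonmeager in every sub-box.
Since $\kappa^{<\kappa}=\kappa$, the classical proofs give the following
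facts, cf.\,\cite{FHK}.

\begin{description}
\item[(B1)]
No box is meager. A generic point satisfies a Borel statement iff it extends
a condition forcing that statement.
Every condition has an extension deciding a given small family of Borel
statements.
\item[(B2)]
(Kuratowski-Ulam)
If $E\subseteq Q\times Q'$ is meager, then its section at a generic $q\in Q$
is meager. The converse holds for Borel $E$.
In particular a product of thick sets is thick.
\item[(B3)]
If a nonmeager subset of a box is covered by $\kappa$ sets, then one of them
is thick in a sub-box.
A Borel statement which holds on a thick set holds generically in that box.
A thick subset of a product box has thick projections.
\item[(B4)]
If $A(q)$ is a Borel function of $q$, then $X\cdot A(q)$ is generic for
generic $(q,X)$. That is, meager subsets of $\N$ have meager preimages.
\end{description}
Fact (B4) follows from (B2), because $X\mapsto X\cdot A$ is continuous and
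open for each $A$.
The next lemma is the usual category avoidance argument.

\begin{lemma}\label{lem:avoid}{\rm (Avoidance)}
Let $Q$ be a Cohen space over $\M$.
If $R$ is r.e.\ in $A\oplus X$ for nonmeager many $X\in Q$,
then $R$ is r.e.\ in $A$.
In particular, if $B\le A\oplus X$ for nonmeager many $X$, then $B\le A$.
\end{lemma}
\bprf
By (B3), one $\Sigma_1$ set $V$ enumerates $R$ from $A\oplus X$ for generic $X$
in a box $[p]$. Then $x\in R$ iff $V$ enumerates $x$ from a fragment of $A$
together with some condition extending $p$.
\eprf

\subsection{Proper oracles}

Call an oracle \emph{proper} if it is equivalent to some $N(A)$.
The second part of the next lemma is related to the upward closure of the
bi-immune degrees~\cite{Jockusch}.

\begin{lemma}\label{lem:proper}
\begin{enumerate}
\item\label{lem:proper.1}
$A\le_\M B$ iff $N(A)\le N(B)$. Moreover $N(A\oplus B)\equiv N(A)\oplus N(B)$.
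\item\label{lem:proper.2}
For generic $X\in\N$, every oracle $B\ge X$ is proper.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:proper}.\ref{lem:proper.1}.
A small union of members of $N(B)$ is in $N(B)$.
Hence a small $2$-valued function $c$ is a fragment of $N(B)$ iff there is
a $d^*\in N(B)$ such that
\begin{itemize}
\item $d\subseteq d^*$ whenever $c(d)=1$, and
\item whenever $c(d)=0$, either $d$ is not a $2$-valued function or $d$
conflicts with $d^*$.
\end{itemize}
So the sets r.e.\ in $N(B)$ are exactly those of the form
$\{x:\exists d\in N(B)\,((x,d)\in V)\}$ with $V\in\Sigma_1$.
If $N(A)$ is of this form, then so is its complement, since a $2$-valued
function outside $N(A)$ is wrong at a single point.
This proves the first assertion. For the second, split a function into its two halves.

\ref{lem:proper}.\ref{lem:proper.2}.
For $y\in M$ take the least $\xi$ with $(X(\xi))_0=y$, and put
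$g(y)=1$ if $(X(\xi))_1=1$, and $g(y)=0$ otherwise.
By genericity $g$ is total and has the following properties.
\begin{itemize}
\item If $K\in M$ is not small and $k<2$, then there are $y,w\in K$ with
$g(y)=g(w,0)=g(w,1)=k$.
\item For each $y$ there is a $w$ with $(w)_0=y$ and $g(w,0)\ne g(w,1)$.
\end{itemize}
Define $G,A$ by $\chi_G=g$ and $\chi_A(w)=g(w,\chi_B((w)_0))$.
Then $G\le X\le B$ and $A\le B$, and the second property gives $B\le G\oplus A$.
By the first, neither $\chi_G$ nor $\chi_A$ is constant on a set $K\in M$
that is not small.
Hence every member of $N(G\oplus A)$ is small, and
$N(G\oplus A)\equiv G\oplus A\equiv B$.
\eprf

From now on $\D(\M)$ is identified with the set of $\equiv$-classes of proper
oracles. It is closed under $\oplus$, which gives the least upper bound.

\subsection{Coding and cupping}

The first lemma codes a set by the degrees below an oracle, in the manner of
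A.~Nerode and R.~Shore~\cite{NS}.

\begin{lemma}\label{lem:coding}{\rm (Coding)}
There are pairwise inequivalent proper oracles $G_y$ $(y\in M)$ and a proper
oracle $J$ above all of them, such that for every $C\subseteq M$ there is a
proper $U\le C\oplus J$ with $C=\{y:G_y\le U\}$.
\end{lemma}
\bprf
List $M$ without repetition as $\{y_\xi:\xi<\kappa\}$.
Take a generic array $G$ with columns $G_{\xi,k}\in\N$ for $\xi<\kappa$, $k<2$.
By (B2), no column is computable from a small family of other columns.
Put $G_{y_\xi}=G_{\xi,1}$.
List pairs $(\Phi_\xi,\eta_\xi)$ so that each pair $(\Phi,\eta)$ of a functional
and an ordinal $\eta<\kappa$ occurs at some $\xi>\eta$.

Given $C$, we build $U:\kappa\times\kappa\to M$ as the union of an increasing
continuous sequence $u_\xi$, with $u_0=\emptyset$.
The domain of $u_\xi$ is $\xi\times\kappa$ together with a small set, and $u_\xi$
depends only on $\chi_C\res\{y_\eta:\eta<\xi\}$.
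At stage $\xi$ let $\eta=\eta_\xi$.
Suppose that $\eta<\xi$, that $y_\eta\notin C$, and that $\Phi_\xi$ gives a false
answer about $G_{\eta,1}$ from some condition compatible with $u_\xi$.
Then add the first such condition, in a fixed well-ordering.
In any case, fill the undefined places of column $\xi$ with the values of
$G_{\xi,k}$, where $k=\chi_C(y_\xi)$.

Column $\xi$ of $U$ differs from this $G_{\xi,k}$ on a small set.
So $U$ is proper, and $G_y\le U$ for $y\in C$.
Suppose $y_\eta\notin C$ and $\Phi(U)=G_{\eta,1}$.
No condition was added at a stage $\xi>\eta$ devoted to $(\Phi,\eta)$.
Hence $G_{\eta,1}$ is computable from $u_\xi$, by running $\Phi$ on all
conditions compatible with $u_\xi$.
But $u_\xi$ is computable from a small family of other columns, a contradiction.

Let $J$ be the join of $G$ with the set of all pairs $(c,x)$ such that,
for some $C$ and $\xi$, $c=\chi_C\res\{y_\eta:\eta<\xi\}$ and $x$ belongs to the
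corresponding $u_\xi$. Then $U\le C\oplus J$.
\eprf

The second lemma adapts an argument of D.~Posner and R.~Robinson~\cite{PR}
so that only positive information about $R$ is used.

\begin{lemma}\label{lem:cup}{\rm (Cupping)}
Suppose that $R\subseteq M$ is not $\Sigma_1$.
Then there are proper oracles $C,D$ with $D\not\le C$ such that
$D\le B\oplus C$ whenever $R$ is r.e.\ in $B$.
\end{lemma}
\bprf
Say that a string $\tau$ \emph{accepts} $(e,\ell)$ if
$\theta(e,(\ell,\sigma),z)$ holds for some initial segment $\sigma$ of $\tau$
and some $z$ in the range of $\tau$. This relation is $\Delta_1$.
List $M$ as $\{e_\xi:\xi<\kappa\}$.
We build an increasing continuous sequence of strings $\sigma_\xi$ of lengths
$\ell_\xi$, with $\sigma_0=\emptyset$.

At stage $\xi$ let $V$ be the set of $n\in M$ such that some extension of
$\sigma_\xi{}^\frown(e_\xi,n)$ accepts $(e_\xi,\ell_\xi)$.
It is $\Sigma_1$, so we can pick an $n$ on which $R$ and $V$ differ.
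\\
\textbf{Case 1}. $n\in R\setminus V$:
Put $\sigma_{\xi+1}=\sigma_\xi{}^\frown(e_\xi,n)$.
\\
\textbf{Case 2}. $n\in V\setminus R$:
Let $\sigma_{\xi+1}$ be an extension of $\sigma_\xi{}^\frown(e_\xi,n)$ of least
length which accepts $(e_\xi,\ell_\xi)$.

Put $C_0=\bigcup_\xi\sigma_\xi$, and let $D_0$ be the set of $\ell_\xi$ for which
Case 1 occurs.
Then $\ell_\xi\in D_0$ iff no initial segment $\sigma$ of $C_0$ has
$(\ell_\xi,\sigma)\in V_{e_\xi}$. So $D_0$ is not r.e.\ in $C_0$.

Let $R$ be r.e.\ in $B$. Given $\ell_\xi$, read $(e,n)=C_0(\ell_\xi)$.
Exactly one of two events occurs: $n\in R$, or an initial segment of $C_0$
longer than $\ell_\xi$ accepts $(e,\ell_\xi)$.
In the first event $\ell_{\xi+1}=\ell_\xi+1$. In the second, $\ell_{\xi+1}$ is the
length of the shortest such segment.
By small conjunction, the set of initial segments of the sequence
$(\ell_\xi,\mbox{case at }\xi)_{\xi<\kappa}$ is r.e.\ in $B\oplus C_0$.
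Hence $D_0\le B\oplus C_0$.

Finally take $X\in\N$ generic, and put $C=C_0\oplus X$ and $D=D_0\oplus C$.
These are proper, and $D\not\le C$ by Avoidance \ref{lem:avoid}.
\eprf

\section{Isomorphisms}\label{sect:iso}

Fix closed admissible structures $\M,\M'$ of heights $\alpha,\beta$, and an
isomorphism $\pi:\D(\M)\to\D(\M')$.
By Coding \ref{lem:coding}, $|\alpha|$ is the largest size of a principal ideal
of $\D(\M)$. Hence $|\alpha|=|\beta|=:\kappa$.
Let $\N'$ be the space of functions $\kappa\to M'$.
Reducibility between subsets of $M$ refers to $\M$, and between subsets of $M'$
to $\M'$. Every lemma below may also be applied to $\pi^{-1}$.

Write $A\sim B$ if $A\subseteq M$ and $B\subseteq M'$ are proper and $\pi$ sends
the degree of $A$ to that of $B$.
Since $\pi$ preserves joins, $A\sim B$ and $A_i\sim B_i$ imply
\begin{equation}\label{eq:join}
A\le A_1\oplus\cdots\oplus A_n\iff B\le B_1\oplus\cdots\oplus B_n .
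\end{equation}

\subsection{Charts}

\begin{lemma}\label{lem:pieces}
There is a family $\F$ of at most $\kappa$ Borel isomorphisms, each between a Borel
subset of $\mathcal P(M)$ and one of $\mathcal P(M')$, such that $A\sim B$
implies $B=F(A)$ for some $F\in\F$.
\end{lemma}
\bprf
Apply Coding \ref{lem:coding} in $\M'$, and choose $G^*_y\sim G_y$ and $J^*\sim J$.
Let $A\sim B$. Take $U\le B\oplus J$ coding $B$, and choose $U^*\sim U$.
By (\ref{eq:join}), $U^*=\Phi(A\oplus J^*)$ for a functional $\Phi$, and
\[
B=f_\Phi(A):=\{y\in M':G^*_y\le\Phi(A\oplus J^*)\}.
\]
Each $f_\Phi$ is Borel, if we give it the value $\emptyset$ where $\Phi$
computes no oracle.
Symmetrically $A=h_\Psi(B)$ for one of $\kappa$ Borel maps $h_\Psi$.
Let $\F$ consist of the restrictions of the maps $f_\Phi$ to the sets
$\{A:h_\Psi(f_\Phi(A))=A\}$.
\eprf

The letters $F$ and $H$, with indices, denote members of $\F$ and inverses of
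members of $\F$, respectively.
A formula containing $F(A)$ includes the assertion that $A$ is in the domain of $F$.
Where a total map is needed, the value outside the domain is $\emptyset$.

\begin{definition}\label{df:chart}
{\rm
A \emph{chart} is a pair $(F,\sigma)$, with $\sigma$ a string, such that
$\{X\in\N:X\sim F(X)\}$ is thick in $[\sigma]$. Put
\[
\Val(F,\sigma)=\{c:\mbox{some }\sigma'\supseteq\sigma\mbox{ forces }c\sqsubseteq F(X)\}.
\]
The chart is \emph{effective} if $\Val(F,\sigma)$ is $\Sigma_1(\M')$.
Charts $(H,\rho)$ for $\pi^{-1}$ are defined on $\N'$ in the same way.
}
\end{definition}

Charts exist by Lemma \ref{lem:pieces} and (B3), and a chart stays a chart
when its string is extended.
We do not know at this point that $X\sim F(X)$ holds generically.

\begin{lemma}\label{lem:remove}
Let $R\subseteq M'$, and let $Q$ be a Cohen space over $\M$.
Suppose that for nonmeager many $Y\in Q$ there is a $B$ such that $Y\sim B$
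and $R$ is r.e.\ in $B$. Then $R$ is $\Sigma_1(\M')$.
\end{lemma}
\bprf
Otherwise take $C,D$ from Cupping \ref{lem:cup} in $\M'$, and choose
$C^*\sim C$ and $D^*\sim D$.
By (\ref{eq:join}), $D^*\le C^*\oplus Y$ for nonmeager many $Y$.
Avoidance \ref{lem:avoid} gives $D^*\le C^*$, and so $D\le C$, a contradiction.
\eprf

\subsection{Enumerating a chart}

This subsection produces effective charts.
We construct a point $O\in\N$ from a parameter $\vec Y$ over $\M$ and a point
$P\in\N'$, so that $O$ runs through a dense subset of a box as $P$ varies.
The possible initial segments of $P$ can be listed in $\M'$, and this will
list the fragments of the values $F(O)$.

\begin{lemma}\label{lem:enum}{\rm (Enumeration)}
For each chart $(F,\sigma)$ there is a $\sigma'\supseteq\sigma$ such that
$(F,\sigma')$ is effective.
\end{lemma}
\bprf
\textbf{Step 1}. \emph{An auxiliary reduction.}
Let $(Y,P)\in\N\times\N'$ be generic, and choose $B$ with $Y\sim B$.
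Since $B$ is the value at $Y$ of one of $\kappa$ Borel maps, $P\cdot B$ is proper
by (B4) and Lemma \ref{lem:proper}.
Choose $A\sim P$ and $A'\sim P\cdot B$. Then $A'\le Y\oplus A$ by (\ref{eq:join}).
By Lemma \ref{lem:pieces} and (B3), there are $F_1,H_2,H_3$, a functional $\Psi$
and strings $\lambda_0,\rho_0$ such that $(H_2,\rho_0)$ is a chart and
\begin{equation}\label{eq:Psi}
\Psi(Y\oplus H_2(P))=H_3(P\cdot F_1(Y))
\end{equation}
for generic $(Y,P)\in[\lambda_0]\times[\rho_0]$.

\textbf{Step 2}. \emph{The point $O$.}
Consider the Cohen space over $\M$ of tuples
$\vec Y=(Y,(Y_\xi)_{\xi<\kappa},K)$, where $Y,Y_\xi\in\N$ and
$K:\kappa\times\kappa\to M$.
Let $Y^\xi\in\N$ agree with $Y$ below $\xi$, and with $Y_\xi$ from $\xi$ on.

Let $(\vec Y,P)$ be generic with $Y\supset\lambda_0$ and $P\supset\rho_0$, and let
$\xi\ge|\lambda_0|$. Both $(Y,P)$ and $(Y^\xi,P)$ satisfy (\ref{eq:Psi}).
As $F_1$ is injective, $F_1(Y)\ne F_1(Y^\xi)$.
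By genericity some instruction of $P$ separates these two sets, so
$P\cdot F_1(Y)\ne P\cdot F_1(Y^\xi)$.
As $H_3$ is injective, the sets
\[
\Psi(Y\oplus H_2(P))\quad\mbox{and}\quad\Psi(Y^\xi\oplus H_2(P))
\]
are different. Since $Y$ maps $\kappa$ onto $M$, there is a least $\eta$ such that
exactly one of them contains $Y(\eta)$. Call it $v_\xi$.
For $\xi<|\lambda_0|$ put $v_\xi=0$. Define
\[
O(\xi)=K(\xi,v_\xi).
\]
Then $O$ is a Borel function of $(\vec Y,P)$, and $O\le\vec Y\oplus H_2(P)$.
The $v_\xi$ do not depend on $K$.
So, once the other coordinates are fixed, $K\mapsto O$ is a coordinate projection.
In particular $O$ is generic.

\textbf{Step 3}. \emph{A uniform reduction of $F(O)$.}
Consider the points $(\vec Y,P)$ as in Step 2 for which
\[
H_2(P)\sim P,\qquad O\supset\sigma,\qquad O\sim F(O).
\]
They form a nonmeager set by (B2): the first requirement holds for nonmeager
many choices of the coordinates other than $K$, and for each generic such
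choice the other two hold for nonmeager many $K$.
At these points (\ref{eq:join}) gives $F(O)\le B\oplus P$ whenever $\vec Y\sim B$.
By Lemma \ref{lem:pieces} and (B3), there are $F_4$, a functional $\Phi$, and a
sub-box $[\lambda]\times[\rho]$ of the box of Step 2, with $\rho$ a string, such that
$\{\vec Y:\vec Y\sim F_4(\vec Y)\}$ is thick in $[\lambda]$ and
\begin{equation}\label{eq:Phi}
O\supset\sigma,\qquad\Phi(F_4(\vec Y)\oplus P)=F(O)
\end{equation}
for generic $(\vec Y,P)\in[\lambda]\times[\rho]$.

\textbf{Step 4}. \emph{Density.}
Choose $\xi_0\ge|\sigma|,|\lambda_0|$ such that $\lambda$ mentions neither $Y_\xi$ nor
$K(\xi,\cdot)$ for $\xi\ge\xi_0$.
The string $O\res\xi_0$ does not depend on these coordinates.
Without mentioning them, extend $(\lambda,\rho)$ to force $O\res\xi_0=\sigma'$
for some $\sigma'\supseteq\sigma$. The string $\rho$ is now fixed for good.

Next extend the $Y$-part of $\lambda$ to a string $\lambda_*$ of length
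$\xi_1\ge\xi_0$ which decides `$y\in F_1(Y)$' for every $y$ queried by an
instruction of $\rho$.
Add to $\lambda$ the requirements $Y_\xi\supset\lambda_*$ for $\xi_0\le\xi<\xi_1$.
On the resulting box, $Y$ and all $Y^\xi$ with $\xi\ge\xi_0$ extend $\lambda_*$.
So there is one string $\tau_0$ of length $|\rho|$ which generically is an initial
segment of $P\cdot F_1(Y)$ and of every $P\cdot F_1(Y^\xi)$ with $\xi\ge\xi_0$.
We claim:
\begin{equation}\label{eq:dense}
\begin{array}{l}
\mbox{for all }\lambda'\supseteq\lambda\mbox{ and }\sigma''\supseteq\sigma'
\mbox{ there are }\lambda''\supseteq\lambda'\mbox{ and }\rho''\supseteq\rho\\
\mbox{such that }(\lambda'',\rho'')\mbox{ forces }O\supset\sigma''.
\end{array}
\end{equation}
Choose $\eta_0<\kappa$ such that $\lambda'$ mentions no $K(\xi,\eta)$ with
$\eta\ge\eta_0$. Extend $\lambda'$, on the coordinate $Y$ only, so that it fixes
$Y\res\eta_0$, say as $(y_\eta)_{\eta<\eta_0}$.
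Take a string $\tau\supseteq\tau_0$ which decides `$y_\eta\in H_3(W)$', as a statement
about $W\in\N'$, for all $\eta<\eta_0$.
Append to $\rho$ the constant instructions $(\tau(\zeta),\tau(\zeta),0)$ for
$|\rho|\le\zeta<|\tau|$.
The new condition forces that $P\cdot F_1(Y)$ and all $P\cdot F_1(Y^\xi)$,
$\xi\ge\xi_0$, extend $\tau$. These points are generic by (B4).
So by (\ref{eq:Psi}) the condition forces $v_\xi\ge\eta_0$ for all $\xi\ge\xi_0$.
Extend it, without touching $K$, to decide $v_\xi$ for $\xi_0\le\xi<|\sigma''|$.
The places $K(\xi,v_\xi)$ for these $\xi$ are still free, and we set them equal
to $\sigma''(\xi)$. This proves (\ref{eq:dense}).

\textbf{Step 5}. \emph{The enumeration.}
Fix a generic $\vec Y\in[\lambda]$.
Let $R$ be the set of small functions $c$ for which there is a string
$\rho''\supseteq\rho$ such that $\Phi$ enumerates every pair in $c$ from
$F_4(\vec Y)$ and $\rho''$.
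By small conjunction $R$ is r.e.\ in $F_4(\vec Y)$.
We show that $R=\Val(F,\sigma')$.

Let $c\in R$ be witnessed by $\rho''$. Take $P\supset\rho''$ with $(\vec Y,P)$ generic.
Then $c\sqsubseteq F(O)$ by (\ref{eq:Phi}), and $O$ is generic in $[\sigma']$.
So $c\in\Val(F,\sigma')$.
Conversely let $\sigma''\supseteq\sigma'$ force $c\sqsubseteq F(X)$.
By (\ref{eq:dense}) and the genericity of $\vec Y$, there are
$\lambda''\subset\vec Y$ and $\rho''\supseteq\rho$ forcing $O\supset\sigma''$.
Take $P\supset\rho''$ with $(\vec Y,P)$ generic. Then $c\sqsubseteq F(O)$, and by
(\ref{eq:Phi}) an initial segment of $P$ witnesses $c\in R$.

Thus $\Val(F,\sigma')$ is r.e.\ in $F_4(\vec Y)$ for generic $\vec Y\in[\lambda]$.
Nonmeager many of these $\vec Y$ satisfy $\vec Y\sim F_4(\vec Y)$, and
Lemma \ref{lem:remove} finishes the proof.
\eprf

\subsection{Transfer of $\Sigma_1$ relations}

Let $Q$ be a finite product of Cohen spaces, and let
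$S:Q\to\mathcal P(M)$ and $T:Q\to\mathcal P(M')$ be Borel.
Call $E\subseteq Q$ \emph{$S$-enumerable} on a box $\B$ if there is a
$\Sigma_1(\M)$ set $V$ such that, for generic $q\in\B$,
\[
q\in E\iff\exists c\in V\,(c\sqsubseteq S(q)).
\]
Define \emph{$T$-enumerable} in the same way, with $\M'$ in place of $\M$.
The point of the next lemma is that one box serves for all $V$.

\begin{lemma}\label{lem:transfer}{\rm (Transfer)}
Suppose that $\{q:S(q)\sim T(q)\}$ is thick in a box.
Then there is a sub-box $\B$ such that, on $\B$ and on each smaller box,
the $S$-enumerable sets are exactly the $T$-enumerable sets.
\end{lemma}
\bprf
It suffices to find a sub-box on which every $S$-enumerable set is
$T$-enumerable. This property passes to smaller boxes, since the same $V$
defines an $S$-enumerable set on the larger box.
We may then apply the result to $\pi^{-1}$ inside the box obtained.

For $q\in Q$ and $X_0,X_1\in\N$ put
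\[
\begin{array}{l}
t(q,X_1)=\{(e,\delta):\delta<\kappa,\ (X_1(\delta))_0\sqsubseteq S(q),\
\theta(e,(X_1(\delta))_0,(X_1(\delta))_1)\},\\[2pt]
O=X_0\cdot t(q,X_1).
\end{array}
\]
Thus $(e,\delta)\in t(q,X_1)$ says that $X_1(\delta)$ exhibits a fragment of $S(q)$
together with a witness that it belongs to $V_e$.
We have $O\le S(q)\oplus X_0\oplus X_1$, and $O$ is generic for generic
$(q,X_0,X_1)$ by (B4).
Apply (\ref{eq:join}), Lemma \ref{lem:pieces} and (B3) to the generic triples with
$S(q)\sim T(q)$.
We obtain a sub-box $\B$, charts $(F_0,\sigma_0)$ and $(F_1,\sigma_1)$, a map $F_2$
and a functional $\Phi$ such that
\begin{equation}\label{eq:transfer}
\Phi(T(q)\oplus F_0(X_0)\oplus F_1(X_1))=F_2(O)
\end{equation}
for generic $(q,X_0,X_1)\in\B\times[\sigma_0]\times[\sigma_1]$.

The string $O\res|\sigma_0|$ depends only on $q$ and $X_1$.
Shrink $\B$ and extend $\sigma_1$ so that it is forced to be a fixed string $\tau$.
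By Enumeration \ref{lem:enum}, extend $\sigma_1$ further so that $(F_1,\sigma_1)$ is
effective. Put $\delta=|\sigma_1|$.
Two generic triples can have different values of $O$, and $F_2$ is injective.
So there are $y\in M'$ and strings $\tau_0,\tau_1\supseteq\tau$ of equal length such
that $\tau_k$ forces $\chi_{F_2(X)}(y)=k$.

Now let $V_e$ be any $\Sigma_1(\M)$ set.
Append to $\sigma_0$ the instructions
\[
(\tau_0(\zeta),\,\tau_1(\zeta),\,(e,\delta))\qquad(|\sigma_0|\le\zeta<|\tau_0|).
\]
Extend the result to a string $\sigma_e$ such that $(F_0,\sigma_e)$ is effective.
For generic triples in $\B\times[\sigma_e]\times[\sigma_1]$, the point $O$ extends
$\tau_1$ if $(e,\delta)\in t(q,X_1)$, and $\tau_0$ otherwise. Therefore
\begin{equation}\label{eq:bit}
y\in F_2(O)\iff(e,\delta)\in t(q,X_1).
\end{equation}
Let $V'$ be the set of $d$ such that $\Phi$ enumerates $(y,1)$ from
$(d,d_0,d_1)$ for some $d_0\in\Val(F_0,\sigma_e)$ and $d_1\in\Val(F_1,\sigma_1)$.
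This set is $\Sigma_1(\M')$.

Let $q\in\B$ be generic. Suppose that $c\sqsubseteq S(q)$ and $\theta(e,c,z)$.
Choose $X_0\supset\sigma_e$ and $X_1\supset\sigma_1$ with $X_1(\delta)=(c,z)$ and
$(q,X_0,X_1)$ generic.
By (\ref{eq:transfer}) and (\ref{eq:bit}), $T(q)$ has a fragment in $V'$.
Conversely suppose that $d\sqsubseteq T(q)$ belongs to $V'$ by $d_0,d_1$.
Choose $X_0\supset\sigma_e$ and $X_1\supset\sigma_1$ with $d_i\sqsubseteq F_i(X_i)$ and
$(q,X_0,X_1)$ generic.
Then $y\in F_2(O)$ by (\ref{eq:transfer}), so $S(q)$ has a fragment in $V_e$ by
(\ref{eq:bit}).
\eprf

\subsection{An effective Mostowski collapse}

\begin{lemma}\label{lem:collapse}{\rm (Collapsing)}
$M=M'$, and $\M,\M'$ have the same $\Sigma_1$ sets.
Moreover, for each chart $(F,\sigma)$ there is a $\sigma_0\supseteq\sigma$ such that
$X\le F(X)$ for generic $X\in[\sigma_0]$.
\end{lemma}
\bprf
Fix a chart $(F,\sigma)$, and a chart $(H,\rho)$ for $\pi^{-1}$.
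For $q=(X_0,X_1,X_2,P_1,P_2)$ in $\N^3\times(\N')^2$ put
\[
\begin{array}{l}
S(q)=X_0\oplus X_1\oplus X_2\oplus H(P_1)\oplus H(P_2),\\[2pt]
T(q)=F(X_0)\oplus F(X_1)\oplus F(X_2)\oplus P_1\oplus P_2 .
\end{array}
\]
By (B2), $S(q)\sim T(q)$ holds on a set thick in $[\sigma]^3\times[\rho]^2$.
Transfer \ref{lem:transfer} and Enumeration \ref{lem:enum} yield a sub-box
\[
\B=[\sigma_0]\times[\sigma_1]\times[\sigma_2]\times[\rho_1]\times[\rho_2]
\]
on which $S$- and $T$-enumerability coincide, and for which the five charts
$(F,\sigma_i)$, $(H,\rho_j)$ are effective.
Fix $\delta<\kappa$ larger than the lengths of these strings.
Write $s_i=X_i(\delta)$ and $t_i=P_i(\delta)$ for $i=1,2$.

\textbf{Step 1}. \emph{Each structure has a copy in the other.}
A tuple $w=(d_0,d_1,d_2,\tau_1,\tau_2)$ \emph{fits} $q$ if $d_i\sqsubseteq F(X_i)$ and
$\tau_j\subset P_j$. It is \emph{valid} if $d_i\in\Val(F,\sigma_i)$ and
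$\tau_j\supseteq\rho_j$.
Validity is $\Sigma_1(\M')$. A valid tuple fits the generic points of some sub-box of
$\B$, and a tuple with $\tau_j\supseteq\rho_j$ which fits a generic point of $\B$ is valid.
So $E$ is $T$-enumerable on $\B$ iff there is a $\Sigma_1(\M')$ set $V_E$ of valid
tuples such that a generic $q\in\B$ lies in $E$ exactly when some $w\in V_E$ fits $q$.
We may take $V_E$ to be closed under valid componentwise extension.

The set $E=\{q:s_1=s_2\}$ is $S$-enumerable, hence $T$-enumerable.
For $i=1,2$ let $I_i$ be the $\Sigma_1(\M')$ set of the components $d_i$ of the members
of $V_E$.
Let $w\in V_E$, and let $\sigma_i'\supseteq\sigma_i$ $(i=1,2)$ be any strings longer than
$\delta$ which force $d_i\sqsubseteq F(X_i)$.
Then $\sigma_1'(\delta)=\sigma_2'(\delta)$, because $w$ fits a generic point with
$X_i\supset\sigma_i'$.
Varying one string at a time, we see that $d_i$ determines this value.
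So there are maps $\mu_i:I_i\to M$ such that, for generic $X_i\in[\sigma_i]$ and $d\in I_i$,
\[
d\sqsubseteq F(X_i)\ \Longrightarrow\ s_i=\mu_i(d).
\]
Every extension of $\sigma_i$ is extended by the $i$-th coordinate of a generic point of $E$.
Hence $F(X_i)$ has a fragment in $I_i$ for generic $X_i\in[\sigma_i]$, and $\mu_i$ is onto $M$.

For $R\subseteq M^2\times(M')^2$ let $E_R=\{q:R(s_1,s_2,t_1,t_2)\}$, and define
\[
R^\mu(c_1,c_2,t_1,t_2):\Leftrightarrow
c_1\in I_1\land c_2\in I_2\land R(\mu_1c_1,\mu_2c_2,t_1,t_2).
\]
Then $E_R$ is $T$-enumerable iff $R^\mu$ is $\Sigma_1(\M')$.
Indeed, if $R^\mu$ is $\Sigma_1(\M')$, the valid tuples with
$R^\mu(d_1,d_2,\tau_1(\delta),\tau_2(\delta))$ enumerate $E_R$.
Conversely, for $c_i\in I_i$, $R^\mu(c_1,c_2,t_1,t_2)$ holds iff some $w\in V_{E_R}$ has
$d_i\supseteq c_i$ and $\tau_i(\delta)=t_i$ for $i=1,2$.

Symmetrically, starting from $\{q:t_1=t_2\}$, we get $\Sigma_1(\M)$ sets $I_i'$ and
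surjections $\nu_i:I_i'\to M'$. If
\[
R^\nu(s_1,s_2,e_1,e_2):\Leftrightarrow
e_1\in I_1'\land e_2\in I_2'\land R(s_1,s_2,\nu_1e_1,\nu_2e_2),
\]
then $E_R$ is $S$-enumerable iff $R^\nu$ is $\Sigma_1(\M)$. Altogether
\begin{equation}\label{eq:munu}
R^\mu\mbox{ is }\Sigma_1(\M')\iff R^\nu\mbox{ is }\Sigma_1(\M).
\end{equation}
We omit arguments on which $R$ does not depend.
By (\ref{eq:munu}), every $\Sigma_1(\M)$ relation of $s_1,s_2$ has a $\Sigma_1(\M')$
preimage under $\mu_1,\mu_2$, and symmetrically.
In particular $\mu_1c_1=\mu_2c_2$ and $\mu_2c_2\in\mu_1c_1$ are $\Sigma_1(\M')$, while
$\nu_1e_1\in\nu_2e_2$ is $\Sigma_1(\M)$.

\textbf{Step 2}. \emph{Listing the members of a set.}
Define
\[
\begin{array}{lcl}
\Rep(s_1,t_1)&:\Leftrightarrow&t_1\in I_2\land\mu_2t_1=s_1,\\[2pt]
\Cov(s_1,t_2)&:\Leftrightarrow&\forall u\in s_1\,\exists t\in t_2\,\Rep(u,t).
\end{array}
\]
$\Rep^\mu(c_1,t_1)$ says $\mu_1c_1=\mu_2t_1$, so it is $\Sigma_1(\M')$.
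By (\ref{eq:munu}), $\Rep^\nu$ is $\Sigma_1(\M)$.
Since $\nu_1$ is onto $M'$, for $e_2\in I_2'$ we have
\[
\Cov^\nu(s_1,e_2)\iff
\forall u\in s_1\,\exists e_1\in I_1'\,(\nu_1e_1\in\nu_2e_2\land\Rep^\nu(u,e_1)).
\]
This is $\Sigma_1(\M)$ by admissibility.
By (\ref{eq:munu}) again, $\Cov^\mu$ is $\Sigma_1(\M')$.
Hence the following relation on $M'$ is $\Sigma_1(\M')$:
\begin{equation}\label{eq:list}
c\in I_2,\quad b\subseteq I_2,\quad\mu_2c=\{\mu_2c':c'\in b\}.
\end{equation}
For it holds iff there is a $c_1\in I_1$ with $\mu_1c_1=\mu_2c$, $\Cov^\mu(c_1,b)$ and
$\forall c'\in b\,(c'\in I_2\land\mu_2c'\in\mu_1c_1)$.

\textbf{Step 3}. \emph{The collapse.}
By the second recursion theorem there is a $\Sigma_1(\M')$ relation $\Code$ such that
$\Code(a,c)$ holds iff some $b\in M'$ satisfies (\ref{eq:list}) and
\begin{equation}\label{eq:code}
\forall u\in a\,\exists c'\in b\,\Code(u,c')\ \land\
\forall c'\in b\,\exists u\in a\,\Code(u,c').
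\end{equation}
We show by $\in$-induction on $a\in M'$ that
\[
\Code(a,c)\iff c\in I_2\land\mu_2c=a .
\]
From left to right, the induction hypothesis and (\ref{eq:code}) give
$a=\{\mu_2c':c'\in b\}=\mu_2c$.
Conversely let $\mu_2c=a$. Each $u\in a$ lies in $M$, so it has the form $\mu_2c'$, and
then $\Code(u,c')$ by the induction hypothesis.
Since $a\in M'$, $\Sigma$-collection in $\M'$ yields a $b\in M'$ with (\ref{eq:code}).
This $b$ satisfies (\ref{eq:list}).

\textbf{Step 4}. \emph{The two structures agree.}
If $R\subseteq M$ is $\Sigma_1(\M)$, then $R\cap M'$ is $\Sigma_1(\M')$, being the set of $a$
with $\exists c\,(\Code(a,c)\land\mu_2c\in R)$.
Steps 2 and 3 are symmetric, so the same holds with $\M$ and $\M'$ interchanged.

Suppose $\alpha<\beta$. Then $Z$ is $\Delta_1(\M')$, so $Z\in M'$ by $\Delta$-separation.
Hence $M'$ contains $M=L_\alpha[Z]$ and every subset of $M$ definable over $\M$.
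All these subsets would be $\Sigma_1(\M)$, which is false for
$\{e:e\notin V_e\}$. By symmetry $\alpha=\beta$.
Now $Z\cap\xi\in M'$ for every $\xi<\alpha$, so $M\subseteq M'$.
By symmetry $M=M'$, and the $\Sigma_1$ sets coincide.

\textbf{Step 5}. \emph{Recovery of $X_0$.}
The set $E$ of those $q$ for which $s_2$ belongs to the graph of $X_0$ is $S$-enumerable,
hence $T$-enumerable.
Let $X_0\in[\sigma_0]$ be generic. We claim that $a$ belongs to the graph of $X_0$ iff
there are $w\in V_E$ and $c\subseteq d_2$ with $d_0\sqsubseteq F(X_0)$ and $\Code(a,c)$.

If $a$ is in the graph, complete $X_0$ to a generic $q\in\B$ with $s_2=a$.
Take a member of $V_E$ fitting $q$, and extend its component $d_2$ to include a fragment
of $F(X_2)$ from $I_2$.
Conversely, given $w$ and $c$, complete $X_0$ to a generic $q\in\B$ which $w$ fits.
Then $q\in E$ and $s_2=\mu_2c=a$.
So the graph of $X_0$ is r.e.\ in $F(X_0)$, that is, $X_0\le F(X_0)$.
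\eprf

\subsection{Proof of Theorem \ref{th:main}}

By Collapsing \ref{lem:collapse}, $M=M'$ and the $\Sigma_1$ sets agree.
So $\D(\M)=\D(\M')$, and $\pi$ is an automorphism. Write $\deg A$ for the degree of a
proper oracle $A$.

First, $\deg X\le\pi(\deg X)$ for generic $X\in\N$.
Otherwise Lemma \ref{lem:pieces} and (B3) give a chart $(F,\sigma)$ such that the set of $X$
with $X\sim F(X)$ and $X\not\le F(X)$ is thick in $[\sigma]$.
This contradicts Collapsing \ref{lem:collapse}.

To pass to all degrees we use the fact that generic degrees generate, as in
C.~Jockusch and D.~Posner~\cite{JP}.
Let $A$ be proper and let $X$ be generic.
Then $X\cdot A$ is generic by (B4).
Since $X$ contains every instruction $(0,1,y)$, we have
$A\oplus X\equiv X\oplus(X\cdot A)$.
As $\pi$ preserves joins, $\deg(A\oplus X)\le\pi(\deg(A\oplus X))$, and therefore
\[
\pi^{-1}(\deg A)\le\deg(A\oplus X)\quad\mbox{for generic }X.
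\]
Avoidance \ref{lem:avoid} yields $\pi^{-1}(\deg A)\le\deg A$, that is,
$\deg A\le\pi(\deg A)$.
The same argument for $\pi^{-1}$ yields $\pi(\deg A)\le\deg A$.
Thus $\pi$ is the identity.
\eprf

\noindent{\bf Proof of Theorem \ref{th:alpha}}.\hspace{2mm}
\ref{th:alpha}.\ref{th:alpha.1}.
Every countable admissible structure is closed, since it contains the finite sequences
of its elements.

\ref{th:alpha}.\ref{th:alpha.2}.
Let the projectum of $\alpha$ be a regular cardinal $\kappa$, and let
$p:L_\alpha\to\kappa$ be a $\Sigma_1(L_\alpha)$ injection. Then $|\alpha|=\kappa$.
If $f$ is a sequence in $L_\alpha$ of length less than $\kappa$, then
$p\circ f\in L_\kappa$ by $V=L$, and $f\in L_\alpha$ by $\Sigma$-replacement.
So $L_\alpha$ is closed.

\ref{th:alpha}.\ref{th:alpha.3}.
For $Z\subseteq\alpha$ we have $L_\alpha[Z]=L_\alpha$, and $\M_Z=(L_\alpha,\in,Z)$ is closed and
admissible. Its $\Sigma_1$ sets are the sets $\alpha$-r.e.\ in $Z$.
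Hence $A\le_{\M_Z}B$ iff $A\le_\alpha B\oplus Z$, and $A\mapsto A\oplus Z$ identifies
$\D(\M_Z)$ with the cone above $Z$.
By Theorem \ref{th:main}, an isomorphism between the cones above $Z$ and $Z'$ makes the
$\Sigma_1$ sets of $\M_Z$ and $\M_{Z'}$ equal. So $Z\equiv_\alpha Z'$, and the isomorphism
is the identity.
\eprf

\begin{cor}\label{cor:enum}
$(V=L)$ For every infinite regular cardinal $\alpha$, the $\alpha$-enumeration degrees are rigid.
\end{cor}
\bprf
The Embedding Theorem of \cite{Natingga} states that, for such $\alpha$ and under $V=L$, the
automorphism group of the $\alpha$-enumeration degrees embeds in that of $\D_\alpha$.
The latter group is trivial by Theorem \ref{th:alpha}.\ref{th:alpha.2}.
\eprf

\end{document}
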